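\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\M}{\mathfrak M}
\newcommand{\kk}{\mathbf k}
\newcommand{\OO}{\mathcal O}
\newcommand{\W}{\mathcal W}
\newcommand{\hh}{\mathsf h}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\length}{length}

\begin{document}

\title[Hilbert functions of local complete intersections]
{Bigraded structures and the Hilbert function of local complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R=\kk[[x,y,z]]/(f,g)$ be a one-dimensional complete intersection with $f$ of order two. We refine the Valabrega--Valla module of $g$ to a bigraded module whose diagonals are free of rank one. From their degrees we obtain a positive answer, with the optimal bound, to a question of Elias, Rossi and Valla on the flats of the Hilbert function of $R$. We also give, for every prime $\ell$, an explicit function that is the Hilbert function of a one-dimensional equicharacteristic Gorenstein local ring in characteristic $\ell$ and in no other characteristic.
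\end{abstract}

\maketitle

\section*{Introduction}

Let $(R,\m,\kk)$ be a one-dimensional Cohen--Macaulay local ring of multiplicity $e$, with Hilbert function $h_R(n)=\dim_\kk\m^n/\m^{n+1}$. A long-standing problem is to describe the possible functions $h_R$. It is open even for complete intersections in three variables, since $gr_\m(R)$ may have depth zero.

We say that $R=\kk[[x,y,z]]/(f,g)$ has \emph{type} $(2,b)$, $b\ge2$, if $f,g$ is a regular sequence with $\ord f=2$, $\ord g=b$, and the initial forms satisfy $g^*\notin(f^*)$. We say that $h_R$ has a \emph{flat} at $n$ if
$$h_R(n)=h_R(n+1)<e.$$

Let us review what is known. The Hilbert functions of the Artinian rings $\kk[[x,y]]/(f,g)$ have a numerical description that goes back to Macaulay, \cite{Mac04}; see \cite{JMR} for progress in codimension three. Elias proved that $h_R$ is non-decreasing if $R$ has embedding dimension three, \cite{Eli93}. Puthenpurakal proved the same for codimension two complete intersections of any positive dimension, \cite{Put}. Elias, Rossi and Valla showed that a ring of type $(2,b)$ has at most $b-1$ flats, and raised the problem of characterizing the Hilbert functions of these rings. On the basis of computer experiments they asked:

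\begin{question}[Elias--Rossi--Valla, {\cite[Section 2]{ERV14}}]
Let $R$ be of type $(2,b)$. Assume that $h_R$ has $p\ge1$ flats, the first one at $n$. Is $e\le(p+1)n$?
\end{question}

\noindent The main theorem of \cite{ERV14} is the case $b=2$, over an algebraically closed field of characteristic zero. We answer the question for all $b$ and all fields, with a stronger inequality.

\medskip
\noindent{\bf Theorem \ref{main1}.} \emph{Under the hypotheses of the question,
$$e\le(p+1)n-(p-1)b.$$
Equality is attained for all $1\le p<b<n$.}
\medskip

Our second result shows that the characterization problem has no answer independent of the characteristic, in contrast with Macaulay's case. Put $\epsilon_i=1$ if $i\equiv3\pmod4$, $\epsilon_i=-1$ if $i\equiv0\pmod 4$, and $\epsilon_i=0$ otherwise. For a prime $\ell$ define $\hh_\ell$ as follows. It equals $2n+1$ for $n\le4\ell-2$. After that it grows by one at each step until it reaches its final value $32\ell-1$, except for flats at
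$$4\ell+2+7i+\epsilon_i,\qquad i=1,\dots,4\ell-2.$$
For instance $\hh_2=(1,3,5,7,9,11,13,14,15,\dots)$ has final value $63$ and flats at $17,24,32,37,45,52$.

\medskip
\noindent{\bf Theorem \ref{main2}.} \emph{There is a one-dimensional equicharacteristic Gorenstein local ring with residue field $\kk$ and Hilbert function $\hh_\ell$ if and only if $\operatorname{char}\kk=\ell$.}
\medskip

The language of diagonals is taken from Colom\'e-Nin and Elias, \cite{CE06}. To bound the depth of blow-up algebras they refine the Sally module by a second grading and cut it into finitely many diagonals. They then prove that the rank one torsion-free kernels attached to these diagonals are principal ideals of a polynomial ring. We prove a similar statement for the module that measures the failure of the Valabrega--Valla conditions for $g$, \cite{VV78}.

Two further ingredients have classical models. Proposition \ref{super} is an analogue of the inequalities of B\u anic\u a and Forster for multiple structures on a curve, \cite{BF86}. Lemma \ref{pell} is a first order version of Abel's use of the polynomial Pell equation, \cite{Abe26}; see \cite{vdP05} for the link with elliptic curves. A related dependence on the characteristic, for linear systems on surfaces, was found by Cutkosky and Srinivas, \cite{CS93}.

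Section one contains a normal form for $f,g$ and two lemmas on rational approximation. In Section two we introduce the bigraded module, prove that its diagonals $K_{[j]}$ are principal, and express $h_R$ in terms of their degrees. In Section three we prove the two theorems, and we list all the Hilbert functions that occur when $f^*$ is square-free.

\section{Preliminaries}

We write $S=\kk[[x,y]]$, $\n=(x,y)S$ and $T=\kk[[x]]$. Non-positive powers of an ideal are the unit ideal. Hilbert functions do not change under field extension, so we may enlarge $\kk$ when choosing coordinates.

Let $R$ be of type $(2,b)$. If $f^*,g^*$ are coprime then $gr_\m(R)=\kk[x,y,z]/(f^*,g^*)$, \cite{VV78}, and there are no flats. Otherwise their greatest common divisor is a linear form. We choose coordinates in which this form is $z$ and $f^*$ is monic in $z$. By Weierstrass preparation we may assume that
$$f=z^2+f_1z+f_0,\qquad f_1\in\n,\quad f_0\in\n^3.$$
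Then $B=\kk[[x,y,z]]/(f)=S\oplus Sz$, and its maximal ideal $\M$ satisfies $\M^n=\n^n\oplus\n^{n-1}z$. The class of $g^*$ in $gr_\M(B)$ is a non-zero multiple of $z$. Hence in $B$
$$g=g_1z+g_0,\qquad g_0,g_1\in S,\quad \ord g_1=b-1,\quad\ord g_0>b.$$
After a linear change of $x,y$ and multiplication by a unit, $g_1$ is a monic polynomial of degree $b-1$ in $y$. We call this the \emph{normal form}. The determinant of multiplication by $g$ on $B$ is
$$\nu=g_0^2-f_1g_0g_1+f_0g_1^2\neq0.$$
Conversely, any such data with $\nu\ne0$ define a ring of type $(2,b)$.

Consider the rings
$$\OO=\kk[Y][[x]]\ \subset\ \W=\kk((Y^{-1}))[[x]]=\OO\oplus Y^{-1}T[[Y^{-1}]].$$
The ring $\W$ is a complete discrete valuation ring. We denote its valuation by $v$, reduction modulo $x$ by a bar, and the coefficient of $Y^{-1}$ by $\res:\W\to T$. We recall Weierstrass division in $\OO$: if $\bar C\neq0$ has degree $n$, then $\OO/C\OO$ is free over $T$ with basis $1,\dots,Y^{n-1}$. In particular $C\OO$ contains a monic polynomial of degree $n$.

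We embed $S$ in $\OO$ by $y=xY$, so that $v$ restricts to $\ord$. For $R$ in normal form we put
$$F_1=\frac{f_1}{x},\quad F_0=\frac{f_0}{x^2},\quad G_1=\frac{g_1}{x^{b-1}},\quad G_0=\frac{g_0}{x^b},\quad \zeta=-\frac{G_0}{G_1}.$$
Here $\deg\bar F_1\le1$, $\bar F_0=\bar G_0=0$, and $G_1\in T[Y]$ is monic of degree $r=b-1$. In particular $\zeta\in x\W$. We define
\begin{equation}\label{defm}
m=v(\zeta^2+F_1\zeta+F_0)=\ord\nu-2b\ge1.
\end{equation}
Let $1\le\mu_1\le\dots\le\mu_r\le\infty$ be the valuations of the diagonal entries in the Smith form of multiplication by $G_0$ on the free $T$-module $E=\OO/G_1\OO$. For $j\ge0$ we set
$$D_j=\#\{i:\mu_i\le j\}.$$

\begin{lemma}\label{smith}
For each $j\ge0$ there is a monic $\delta_j\in\kk[Y]$ of degree $D_j$ such that
\begin{enumerate}
\item[(i)] $\{\bar C: C\in\OO,\ C\zeta\in\OO+x^{j+1}\W\}=\delta_j\,\kk[Y]$,
\item[(ii)] $\{\overline{x^{-j}\xi}:\xi\in(\OO+\OO\zeta)\cap x^j\W\}=\delta_j^{-1}\kk[Y]$.
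\end{enumerate}
In particular $\delta_j\mid\delta_{j+1}\mid\bar G_1$. Moreover,
\begin{enumerate}
\item[(iii)] $\res(CC'\zeta)$ is a bilinear form on $E$, and the Smith form of its Gram matrix has valuations $\mu_1,\dots,\mu_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $G_1$ is a unit of $\W$, the condition on $C$ says that the class of $CG_0$ lies in $x^{j+1}E$. So the left side is an ideal containing $\bar G_1$. By the Smith form its image in $E/xE$ has codimension $D_j$. We take for $\delta_j$ its monic generator.

(ii) Call $L_j$ the left side. Then $\bar G_1L_j$ is an ideal of $\kk[Y]$ containing $\bar G_1$, and its image in $E/xE$ is that of $x^{-j}(G_0E\cap x^jE)$. Hence $\dim_\kk L_j/\kk[Y]=D_j$. For $C$ as in (i) and $\xi$ as in (ii) we have $C\xi\in x^j\OO+x^{j+1}\W$. Therefore $L_j\subset\delta_j^{-1}\kk[Y]$, and equality follows by comparing dimensions.

(iii) The form $\res(CC'/G_1)$ is well defined on $E$. It is unimodular, because $\res(Y^i/G_1)$ is $0$ for $i<r-1$ and $1$ for $i=r-1$. The form in the statement is obtained from it by multiplying one argument by $-G_0$.
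\end{proof}

Let now $\Lambda$ be a commutative ring and $\phi=\sum_{i\ge1}c_iu^{-i}\in\Lambda[[u^{-1}]]$. Its Hankel determinants are $H_0=1$ and $H_n=\det(c_{i+j-1})_{1\le i,j\le n}$. A \emph{remainder of degree $n$} is a series $\eta=Q\phi-P=O(u^{-1})$, where $P,Q\in\Lambda[u]$ and $Q$ has degree $n$ and unit leading coefficient. Notice that $\deg P<n$. Writing $\sim$ for equality up to a unit, we have:
\begin{enumerate}
\item[(a)] If $H_n$ is a unit, there is a remainder of degree $n$ with $Q$ monic and $\eta=O(u^{-n-1})$.
\item[(b)] If a remainder of degree $n$ is $\gamma u^{-n-1}+O(u^{-n-2})$, then $H_{n+1}\sim\gamma H_n$.
\item[(c)] If a remainder of degree $n$ is $\gamma u^{-n-2}+O(u^{-n-3})$, then $H_{n+2}\sim\gamma^2H_n$.
\end{enumerate}
Indeed, (a) is a linear system of determinant $H_n$. For (b) and (c), compute the Gram determinant of the form $\res(CC'\phi)$ in the bases $1,\dots,u^{n-1},Q$ and $1,\dots,u^{n-1},Q,uQ$.

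\begin{lemma}\label{pell}
Let $\Lambda=\kk[x]/(x^2)$. Assume that $\phi^2+\beta\phi+\alpha=0$, where $\alpha,\beta\in\Lambda[u]$ and $\beta$ has degree two and unit leading coefficient. If $H_1,H_2$ are units and $H_3\sim x$, then $H_n$ is a unit for all $n\not\equiv3\pmod4$, and
$$H_{4j-1}\sim j\,x\qquad\text{for all }j\ge1.$$
\end{lemma}

\begin{proof}
By the equation, $(Q\phi-P)(Q'\phi-P')$ differs by a polynomial from $-(\beta QQ'+PQ'+P'Q)\phi$. So the product of remainders of degrees $n$ and $n'$ is a remainder of degree $n+n'+2$.

Let $\eta_0,\eta_1,\eta_2$ be the remainders of degrees $0,1,2$ given by (a). By (b), $\eta_0$ and $\eta_1$ begin with unit multiples of $u^{-1}$ and $u^{-2}$, and
$$\eta_2=Q\phi-P=\varepsilon u^{-3}+\gamma u^{-4}+\cdots,\qquad\varepsilon\sim x.$$
We claim that $\gamma$ is a unit. If not, the polynomial
$$P^2+\beta PQ+\alpha Q^2=\eta_2\bigl(\eta_2-(\beta+2\phi)Q\bigr)$$
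is $O(u^{-1})$ modulo $x$, so it vanishes modulo $x$. Then $\bar P/\bar Q$ is integral over $\kk[u]$. This is impossible, since $\deg\bar P=1$ and $\deg\bar Q=2$.

As $\varepsilon^2=0$, the remainder $\eta_2^j$, of degree $4j-2$, equals $j\varepsilon\gamma^{j-1}u^{1-4j}+O(u^{-4j})$. By (b),
$$H_{4j-1}\sim jx\,H_{4j-2}.$$
Modulo $x$, the remainders $\eta_2^j$, $\eta_2^j\eta_0$, $\eta_2^j\eta_1$ have degrees $4j-2$, $4j$, $4j+1$, and begin with non-zero multiples of $u^{-4j}$, $u^{-4j-1}$, $u^{-4j-2}$. By (c) and (b),
$$\bar H_{4j-2}\sim\bar H_{4j}\sim\bar H_{4j+1}\sim\bar H_{4j+2}.$$
The lemma follows by induction on $j$.
\end{proof}

\section{The bigraded Valabrega--Valla module}

In this section $R=B/(g)$ is in normal form. The Valabrega--Valla module of $g$ is $V=\bigoplus_nV_n$, where
$$V_n=\frac{(g)\cap\M^n}{g\M^{n-b}}\cong\frac{\M^n:g}{\M^{n-b}}.$$
From the exact sequence $0\to B/(\M^n:g)\to B/\M^n\to R/\m^n\to0$ we get
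\begin{equation}\label{len}
\length(R/\m^n)=\length(B/\M^n)-\length(B/\M^{n-b})+\length(V_n).
\end{equation}

\begin{lemma}\label{colon}
The map $cz+c_0\mapsto c$ induces an isomorphism
$$V_n\cong\{c\in\n^{n-b-1-m}:cg_0\in(g_1)+\n^{n-1}\}/\n^{n-b-1}.$$
\end{lemma}

\begin{proof}
We have $(cz+c_0)g=a_1z+a_0$, where
$$a_1=cg_0+(c_0-cf_1)g_1,\qquad a_0=c_0g_0-cf_0g_1,\qquad g_0a_1-g_1a_0=c\nu.$$
Given $c$, there is $c_0$ with $\ord a_1\ge n-1$ if and only if $cg_0\in(g_1)+\n^{n-1}$. For such a $c_0$ we have $\ord(g_0a_1)\ge n+b$. So $\ord a_0\ge n$ if and only if $\ord(c\nu)\ge n+b-1$, that is, $\ord c\ge n-b-1-m$. Finally, if $c\in\n^{n-b-1}$ and $\ord a_1\ge n-1$, then $c_0\in\n^{n-b}$, so $cz+c_0\in\M^{n-b}$.
\end{proof}

We obtain a second grading by filtering $V_n$ by the order of $c$.

\begin{definition}
The bigraded Valabrega--Valla module is the associated graded module $K=\bigoplus K_{(n,s)}$ of this filtration, where $K_{(n,s)}\subset\n^s/\n^{s+1}$. Its $j$-th diagonal is $K_{[j]}=\bigoplus_sK_{(s+b+2+j,\,s)}$.
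\end{definition}

By Lemma \ref{colon}, $K_{[j]}=0$ unless $0\le j<m$. In that range, the degree $s$ piece of $K_{[j]}$ consists of the classes of the elements $c\in\n^s$ such that
\begin{equation}\label{diag}
cg_0\in(g_1)+\n^{s+b+j+1}.
\end{equation}
Thus $K_{[j]}$ is an ideal of $gr_\n(S)=\kk[x,y]$ containing $g_1^*$, so it is torsion-free of rank one. The next result is the counterpart of the main step of \cite{CE06}, with Weierstrass division in place of depth counting.

\begin{proposition}\label{principal}
For $0\le j<m$ the ideal $K_{[j]}$ is generated by the form $x^{D_j}\delta_j(y/x)$.
\end{proposition}

\begin{proof}
Let $c\in\n^s$ and $C=c/x^s\in\OO$. Divide in $S$:
$$cg_0=qg_1+\sum_{i<r}t_iy^i,\qquad t_i\in T.$$
In $E$ we get $x^{s+b}CG_0=\sum t_ix^iY^i$. Hence $CG_0\in x^{j+1}E$ implies \eqref{diag}. Conversely, \eqref{diag} gives $x^{s+b}CG_0\in x^{s+b+j+1}E$. So \eqref{diag} is equivalent to the condition on $C$ in Lemma \ref{smith}(i).

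It follows that every form in $K_{[j]}$ is a multiple of $x^{D_j}\delta_j(y/x)$. On the other hand, the elements $C$ satisfying that condition form an ideal of $\OO$. By Weierstrass division it contains a monic $C\in T[Y]$ of degree $D_j$, and then $\bar C=\delta_j$. The element $c=x^{D_j}C$ lies in $\n^{D_j}$ and has the required initial form.
\end{proof}

\begin{proposition}\label{series}
We have
$$(1-t)\sum_{n\ge0}h_R(n)t^n=(1+t)(1+t+\dots+t^{b-1})+\sum_{j=0}^{m-1}t^{\,b+1+j+D_j}.$$
In particular $e=2b+m$, there are $p=D_{m-1}$ flats, and they are at
$$n_i=b-1+i+\mu_i,\qquad i=1,\dots,p.$$
\end{proposition}

\begin{proof}
By \eqref{len} and Proposition \ref{principal},
$$\sum_{n\ge0}\length(R/\m^{n+1})t^n=\frac{(1+t)(1-t^b)}{(1-t)^3}+\sum_{j=0}^{m-1}\frac{t^{\,b+1+j+D_j}}{(1-t)^2},$$
which gives the formula. The exponents $b+1+j+D_j$ increase strictly and start at $b+1$. There is a flat at $n$ exactly when this sequence skips $n+1$. The integers skipped between $j-1$ and $j$ are the $b+j+i$ with $D_{j-1}<i\le D_j$, that is, with $\mu_i=j$.
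\end{proof}

The equation $f$ relates the different diagonals.

\begin{proposition}\label{super}
If $i+j<m$ then $\delta_i\delta_j$ divides $\delta_{i+j}$. In particular $D_i+D_j\le D_{i+j}$.
\end{proposition}

\begin{proof}
By \eqref{defm}, a product of two elements of $\OO+\OO\zeta$ is congruent modulo $x^m\W$ to an element of $\OO+\OO\zeta$. So Lemma \ref{smith}(ii) gives $\delta_i^{-1}\delta_j^{-1}\in\delta_{i+j}^{-1}\kk[Y]$.
\end{proof}

\section{On the Hilbert functions of type $(2,b)$}

We begin with the case of a square-free $f^*$. Here we get a complete list, which also provides the extremal examples for the question of Elias, Rossi and Valla.

\begin{proposition}\label{reduced}
Over any field, the Hilbert functions of the rings of type $(2,b)$ with $f^*$ square-free and $f^*,g^*$ not coprime are exactly those given by
$$(1-t)\sum_{n\ge0}h_R(n)t^n=(1+t)(1+\dots+t^{b-1})+\sum_{j=0}^{m-1}t^{\,b+1+j+\lfloor j/q\rfloor},$$
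where $q\ge1$ and $1\le m\le bq$.
\end{proposition}

\begin{proof}
In normal form the hypothesis says that $\bar F_1\ne0$. Put $q=\min\{\mu_1,m\}$. By Proposition \ref{super}, $D_j\ge\lfloor j/q\rfloor$ for $j<m$.

Since $\delta_{q-1}=1$, we can write $\zeta=\omega+\xi$ with $\omega\in x\OO$ and $v(\xi)\ge q$. Then $\xi^2\equiv U_1\xi+U_1'$ modulo $x^m$, where $U_1,U_1'\in\OO$, $\bar U_1=-\bar F_1$ and $\bar U_1'=0$. By induction $\xi^{i+1}\equiv U_i\xi+U_i'$, with $\bar U_i=(-\bar F_1)^i$ and $\bar U_i'=0$. Since $\deg\bar F_1\le1$, Lemma \ref{smith}(i) gives $D_j\le i$ for $j<\min\{(i+1)q,m\}$. Hence $D_j=\lfloor j/q\rfloor$ for $j<m$. Finally $D_{m-1}\le b-1$ gives $m\le bq$.

Conversely, given $q$ and $1\le m\le bq$, take
$$f=z^2+yz-x^{q+2},\qquad g=z^b+x^{b+m}.$$
Here $g_1^*=(-y)^{b-1}$, so no change of coordinates is needed. By Hensel's lemma $Z^2+YZ-x^q$ has a root $\zeta_0\in\W$ with $\zeta_0\equiv x^q/Y$ modulo $x^{q+1}$. Substituting $z=x\zeta_0$ in $g$ we get
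$$v(\zeta_0-\zeta)=v(\zeta_0^b+x^m)=m.$$
So $\zeta^2+Y\zeta-x^q=(\zeta-\zeta_0)(\zeta+\zeta_0+Y)$ has valuation $m$, in agreement with \eqref{defm}. By Lemma \ref{smith}(i), $\min\{\mu_1,m\}=\min\{q,m\}$. The first part of the proof now gives $D_j=\lfloor j/q\rfloor$ for $j<m$.
\end{proof}

\begin{theorem}\label{main1}
Let $R$ be of type $(2,b)$ over any field. Assume that $h_R$ has $p\ge1$ flats, the first one at $n$. Then $p<b<n$ and
$$e\le(p+1)n-(p-1)b\le(p+1)n.$$
For all $1\le p<b<n$ there is such a ring with $e=(p+1)n-(p-1)b$.
\end{theorem}

\begin{proof}
Since there is a flat, we may put $R$ in normal form. By Proposition \ref{series}, $\mu_1=n-b\ge1$ and $p=D_{m-1}\le b-1$. If $(p+1)\mu_1<m$, then Proposition \ref{super} gives
$$p=D_{m-1}\ge D_{(p+1)\mu_1}\ge(p+1)D_{\mu_1}\ge p+1,$$
a contradiction. Hence $e=2b+m\le2b+(p+1)(n-b)$. For the equality, take $q=n-b$ and $m=(p+1)q$ in Proposition \ref{reduced}.
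\end{proof}

When $f^*$ is a square, the degrees of the diagonals can detect the characteristic. Recall the integers $\epsilon_i$ and the function $\hh_\ell$ of the introduction. By Proposition \ref{series}, a ring in normal form has Hilbert function $\hh_\ell$ if and only if
\begin{equation}\label{data}
r=4\ell-2,\qquad m=24\ell+1,\qquad\mu_i=6i+4+\epsilon_i\quad(1\le i\le r).
\end{equation}
The sequence $\mu_i$ is strictly increasing and begins $10,16,23,27,34,40$.

\begin{theorem}\label{main2}
Let $\ell$ be a prime. There is a one-dimensional equicharacteristic Gorenstein local ring with residue field $\kk$ and Hilbert function $\hh_\ell$ if and only if $\operatorname{char}\kk=\ell$. The completion of such a ring is a complete intersection of type $(2,4\ell-1)$.
\end{theorem}

\begin{proof}
\emph{Existence.} Assume that $\operatorname{char}\kk=\ell$, and put $r=4\ell-2$. Define $c_i\in T$ by $c_1=1$, $c_2=0$ and
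$$c_{n+2}=c_n+(x-1)c_{n+1}+\sum_{i+j=n}c_ic_j\qquad(n\ge1).$$
Then $\phi=\sum c_iu^{-i}$ satisfies
$$\phi^2+\bigl(1+(x-1)u-u^2\bigr)\phi+u+1-x=0.$$
We have $c_3=1$, $c_4=x$ and $c_5=1-x+x^2$, so $H_1=H_2=1$ and $H_3=-x$. By Lemma \ref{pell}, for $n\le r$ the valuation $v(H_n)$ is $1$ if $n\equiv3\pmod4$ and $0$ otherwise, while $v(H_{r+1})\ge2$. By (a) and (b) there are $P,Q\in T[u]$, with $Q$ monic of degree $r$, such that
$$Q\phi-P=\gamma u^{-r-1}+O(u^{-r-2}),\qquad v(\gamma)\ge2.$$
Take
$$f=z^2+\bigl(x^8+(x-1)x^4y-y^2\bigr)z+x^{12}y+(1-x)x^{16}.$$
Then $v(F_1)=1$, and $\zeta_0=x^7\phi(Y/x^3)=\sum c_ix^{3i+7}Y^{-i}$ is a root of $Z^2+F_1Z+F_0$. Put
$$G_1=x^{3r}Q(Y/x^3),\qquad G_0=-x^{3r+7}P(Y/x^3).$$
We get $v(G_1\zeta_0+G_0)\ge6r+12=24\ell$. If the inequality is strict we add $x^{24\ell}$ to $G_0$, so that equality holds. Let $g=x^rG_1z+x^{r+1}G_0\in S[z]$. Then $v(\zeta-\zeta_0)=24\ell$, and
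$$v(\zeta^2+F_1\zeta+F_0)=v(\zeta-\zeta_0)+v(\zeta+\zeta_0+F_1)=24\ell+1.$$
So $f,g$ define a ring in normal form with $m=24\ell+1$.

For $1\le i\le2r-1$ the coefficient of $Y^{-i}$ in $\zeta$ is $x^{3i+7}c_i'$, with $c_i'\equiv c_i$ modulo $x^2$. Consider the Gram matrix of Lemma \ref{smith}(iii) in the basis $1,\dots,Y^{r-1}$. Its leading $n\times n$ minor has valuation $3n^2+7n+v(H_n)$. Every other minor of that size has valuation at least $3n^2+7n+3$. Therefore
$$\mu_1+\dots+\mu_n=3n^2+7n+v(H_n)\qquad(n\le r),$$
and \eqref{data} holds.

\medskip
\noindent\emph{Necessity.} Let $R$ be a ring as in the statement; we may assume that it is complete. Since $h_R(1)=3$, it is a Gorenstein quotient of $\kk[[x,y,z]]$ of codimension two, hence a complete intersection. Since $h_R(2)=5$, one generator $f$ has order two. Choosing the other of maximal order in its class modulo $f$, we see that $R$ has type $(2,b)$ for some $b$. There are flats, so we may put $R$ in normal form, and \eqref{data} holds. We will show that $\zeta$, suitably rescaled, satisfies the hypotheses of Lemma \ref{pell}.

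\medskip
\noindent\emph{Step 1: the denominators.} Put $\Delta_i=\delta_{\mu_i}$, which has degree $i$. For $2\le i\le r$ let $j=\mu_1+\mu_{i-1}$. By \eqref{data} we have $j<m$, and $j<\mu_{i+1}$ if $i<r$. So $D_j\le i$, and Proposition \ref{super} gives $\Delta_1\Delta_{i-1}=\delta_j=\Delta_i$. Hence
$$\Delta_i=\Delta_1^i,\qquad \bar G_1=\Delta_1^r.$$

Write $\zeta=\omega+x\xi$, with $\omega\in x\OO$ and $\xi\in Y^{-1}T[[Y^{-1}]]$. Then $v(x\xi)=\mu_1=10$, and
$$x^2\xi^2+(F_1+2\omega)x\xi\in\OO+x^m\W.$$
So $(F_1+2\omega)\zeta\in\OO+x^{20}\W$, and $\delta_{19}$ divides $\bar F_1$. As $D_{19}=2$ and $\deg\bar F_1\le1$, we get $\bar F_1=0$. With $A=(F_1+2\omega)/x\in\OO$ and $M=24\ell-1$ we obtain
\begin{equation}\label{quad}
\xi^2+A\xi\in\OO+x^M\W.
\end{equation}

\medskip
\noindent\emph{Step 2: an orthogonal basis.} Let $\Phi(C)=\res(C\xi)$, a linear form on $E$. By Lemma \ref{smith}(i) and Weierstrass division, for $0\le i<r$ there is a monic $Q_i\in T[Y]$ of degree $i$ with
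$$\bar Q_i=\Delta_1^i,\qquad \Phi(Q_i\OO)\subset x^{\mu_{i+1}-1}T.$$
By Lemma \ref{smith}(iii), $\det(\Phi(Q_iQ_j))$ has valuation $\sum(\mu_i-1)$. Since the $\mu_i$ are distinct, each term of this determinant other than the diagonal one has larger valuation. Hence $v(\Phi(Q_i^2))=\mu_{i+1}-1$.

We apply the Gram--Schmidt process. It subtracts from $Q_i$ multiples of the $Q_j$, $j<i$, with coefficients of valuation at least $\mu_{i+1}-\mu_{j+1}>0$. This preserves all the properties above. So we may assume that $\Phi(Q_iQ_j)=0$ for $i\ne j$. Put $\rho_i=\Phi(Q_i^2)$. The valuations of $\rho_0,\dots,\rho_4$ are $9,15,22,26,33$.

A translation of $Y$ by an element of $T$ preserves $\res$ and the decomposition of $\W$. So we may assume that $Q_1=Y$, and then $\bar Q_i=Y^i$ and $\bar G_1=Y^r$. Orthogonality gives the usual recurrence
$$Q_i=(Y-\theta_i)Q_{i-1}-\lambda_iQ_{i-2},\qquad \lambda_i=\rho_{i-1}/\rho_{i-2},\quad\theta_i\in xT,$$
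for $2\le i<r$. The valuations of $\lambda_2,\lambda_3,\lambda_4$ are $6,7,4$. Writing $\xi=\sum s_iY^{-i}$, so that $s_i=\Phi(Y^{i-1})$, we have
$$s_1=\rho_0,\qquad s_2=0,\qquad s_3=\rho_0\lambda_2,\qquad s_4=\rho_0\lambda_2\theta_2.$$

\medskip
\noindent\emph{Step 3: the coefficients of $A$.} Write $A=\sum_jA_jY^j$. We claim that
\begin{equation}\label{newton}
v(A_0)\ge6,\qquad v(A_1)\ge3,\qquad v(A_2)=0.
\end{equation}
Let $\sum a_iQ_i$ be the class of $A$ in $E$, so that $\bar A_2=\bar a_2$. Let $P_i$ be the component in $\OO$ of $Q_i\xi$. The $P_i$ satisfy the same recurrence as the $Q_i$, with $P_0=0$ and $P_1=\rho_0$. Moreover $\res(Q_i\xi^2)=\Phi(P_i)$. Multiplying \eqref{quad} by $Q_i$ and taking residues we get
$$\Phi(P_i)\equiv-a_i\rho_i\pmod{x^M}.$$
Put $\pi=\lambda_2+\theta_2\theta_3-\lambda_3$. From the values of $s_1,\dots,s_4$ we compute
$$\Phi(P_2)=-\rho_0^2\theta_2,\qquad\Phi(P_3)=\rho_0^2\pi,\qquad\Phi(P_4)=\rho_0^2(\lambda_4\theta_2-\lambda_2\theta_3-\theta_4\pi).$$
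Notice that $M\ge47$. The case $i=3$ gives $v(\pi)\ge8$, whence $v(\theta_2\theta_3)=6$. The case $i=4$ then gives $\lambda_4\theta_2\equiv\lambda_2\theta_3$ modulo $x^9$. The product of these two elements has valuation $16$, so each has valuation $8$. Thus $v(\theta_2)=4$ and $v(\Phi(P_2))=22=v(\rho_2)$. By the case $i=2$, $a_2$ is a unit, and so is $A_2$.

Since $\Phi(Q_1\OO)\subset x^{15}T$, we have $v(s_i)\ge15$ for $i\ge2$. Since $\Phi(Q_2\OO)\subset x^{22}T$, we have $s_{i+2}\equiv\theta_2s_{i+1}+\lambda_2s_i$ modulo $x^{22}$, so $v(s_i)\ge19$ for $i\ge4$. Now \eqref{quad} says that for all $N\ge1$
\begin{equation}\label{coef}
\sum_{i+j=N}s_is_j+\sum_{j\ge0}A_js_{N+j}\equiv0\pmod{x^M}.
\end{equation}
The cases $N=1,2$ give the two inequalities in \eqref{newton}.

\medskip
\noindent\emph{Step 4: rescaling.} We prove by induction on $n$ that
\begin{equation}\label{decay}
v(s_i)\ge\min\{3n+6,M\}\qquad\text{for all }i\ge n.
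\end{equation}
We know this for $n\le4$. Assume it up to $n\ge4$, and put $w=\min\{3n+9,M\}$. For $N\ge n-1$ the terms $s_is_j$, $A_0s_N$ and $A_1s_{N+1}$ of \eqref{coef} vanish modulo $x^w$. Hence
$$A_2s_{N+2}+A_3s_{N+3}+\cdots\equiv0\pmod{x^w}.$$
Since $\bar G_1=Y^r$, the $s_i$ tend to zero $x$-adically. As $A_2$ is a unit, descending induction on $N$ gives $v(s_i)\ge w$ for $i\ge n+1$. This proves \eqref{decay}.

Let $L=8\ell-3$, so that $3L+6=M-2$. By \eqref{decay}, $c_i=s_i/x^{3i+6}$ lies in $T$ for $i\le L$. Put $\beta_j=A_j/x^{6-3j}\in T$ for $j=0,1,2$. For $N\le L-2$ we divide \eqref{coef} by $x^{3N+12}$. By \eqref{decay} the terms $A_js_{N+j}$ with $j\ge3$ then vanish modulo $x^2$, and we get
$$\sum_{i+j=N}c_ic_j+\beta_0c_N+\beta_1c_{N+1}+\beta_2c_{N+2}\equiv0\pmod{x^2}.$$
Since $\beta_2$ is a unit, this recurrence extends the classes of $c_1,\dots,c_L$ to a series $\phi=\sum c_iu^{-i}$ over $\Lambda=\kk[x]/(x^2)$ with
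$$\phi^2+(\beta_2u^2+\beta_1u+\beta_0)\phi\in\Lambda[u].$$
For $n\le4\ell-1$ its Hankel determinant $H_n$ is the class of
$$x^{-3n^2-6n}\det(s_{i+j-1})_{1\le i,j\le n}.$$
For $n=1,2,3$ the last determinant is $\rho_0\cdots\rho_{n-1}$, of valuation $9,24,46$. So $H_1,H_2$ are units and $H_3\sim x$. For $n=4\ell-1=r+1$ the determinant is zero, because $E$ has rank $r$. By Lemma \ref{pell} we get $\ell x=0$ in $\Lambda$, that is, $\operatorname{char}\kk=\ell$.
\end{proof}

\begin{remark}
By Theorem \ref{main2}, the sets of Hilbert functions of one-dimensional equicharacteristic complete intersections are different in any two different characteristics. The same holds for Gorenstein rings. We do not list all the functions of type $(2,b)$ over a fixed field when $f^*$ is a square. The theorem shows that the restrictions valid over all fields, such as Proposition \ref{super}, cannot be sufficient for this.
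\end{remark}

\end{document}
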